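# Exact threshold criterion for wetting in the lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlation inequalities and random-cluster methods are used to test the wetting criterion of Cheng *et al.* in the three-dimensional lattice gas, with no mean-field or sharp-interface approximation. Let $I$ be the magnitude of the adsorption potential summed over its attractive region. For every potential and every subcritical temperature, the contact angle obeys $\cos\theta\le -1+(\rho_l-\rho_v)I/\gamma$, and wetting requires $(\rho_l-\rho_v)I>2\gamma$. This threshold is proved to be exact in two limits: low temperature at fixed potential, and large range at any fixed temperature. In the second limit the contact angle bound is also attained. For a 3-9 potential the limiting threshold is $(CD^2)^{1/3}=2.822\,\gamma/(\rho_l-\rho_v)$, in place of the customary coefficient 3.33. The extension to Lennard-Jones fluids remains open.

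*PACS numbers: 68.08.Bc, 05.50.+q*

## I. Introduction

A liquid at coexistence with its vapor either spreads over a solid or collects into drops with a nonzero contact angle $\theta$. Transitions between these behaviors were predicted by Cahn [1] and by Ebner and Saam [2], and were later observed on the weakly attractive alkali metals. The search for such systems raises a basic question: how strong must the adsorption potential $V(z)$ be to produce wetting?

The standard answer is due to Cheng, Cole, Saam and Treiner (CCST) [3]. They treat the film as a uniform slab with two sharp interfaces, each costing the liquid-vapor tension $\gamma$. Wetting is then expected when

$$(\rho_l-\rho_v)I_V\ge 2\gamma,\qquad I_V=-\int_{z_{min}}^\infty V(z)\,dz, \tag{1}$$

where $\rho_l,\rho_v$ are the coexisting densities and $z_{min}$ locates the minimum of $V$. For the 3-9 potential

$$V=\frac{4C^3}{27D^2z^9}-\frac{C}{z^3}, \tag{2}$$

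the predicted threshold is

$$(CD^2)^{1/3}=3.33\,\gamma/(\rho_l-\rho_v). \tag{3}$$

The same picture gives $\cos\theta=-1+(\rho_l-\rho_v)I_V/\gamma$ below threshold [4].

Curtarolo *et al.* [5] compared Eq. (1) with simulations of Lennard-Jones fluids. They found that wetting at the triple point sets in when the product $w$ of reduced well depth and reduced range is about 3.3, with the simulated threshold somewhat above the CCST line. Comparisons with density functional theory [6], other simulations [7] and experiment [4] show discrepancies of 10 to 30%. Corrections for smooth interfaces and full surface phase diagrams have been obtained within density functional theory [8,9]. We know of no derivation that controls the error in Eq. (1), or even fixes its sign.

Rigorous work has concentrated on the lattice gas, whose ground states were classified by Pandit, Schick and Wortis [10]. Fröhlich and Pfister [11] developed the theory for contact potentials. Bissacot and Maia [12] extended it to decaying fields and proved that a positive, finite threshold exists. Their concavity argument needs magnetic fields of one sign, whereas an impenetrable solid acts as a negative field that opposes the attraction. If that field is discarded, the argument yields a necessary condition with $\gamma$ in place of $2\gamma$.

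Here we ask whether the CCST balance is an exact statement about the lattice gas. We find that it is a strict lower bound on the threshold, and that no better bound can be expressed through the integrated attraction alone. The integral must, however, begin where $V$ changes sign.

Section II defines the model and derives the results, proceeding from nonwetting substrates to wetting ones. Section III relates them to the wetting parameter $w$ and to the simulations.

## II. Method and Results

### The model

Atoms occupy the sites $i$ of a simple cubic lattice of unit spacing at heights $z\ge1$, at most one to a site. Nearest neighbors attract with energy $\epsilon_{gg}$, and $\sum_z|V(z)|<\infty$. Put $\sigma_i=+1$ on occupied sites and $-1$ on empty ones. At coexistence the energy is, up to a constant,

$$H=-J\sum_{\langle ij\rangle}\sigma_i\sigma_j-\sum_i h_z\sigma_i,\qquad J=\epsilon_{gg}/4,\quad h_z=-V(z)/2, \tag{4}$$

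with $\sigma=-1$ throughout the solid, $z\le0$. We take $0<T<T_c$ and $\beta=1/k_BT$. The spontaneous magnetization is $m=\rho_l-\rho_v$, and $\gamma$ is the tension of an interface parallel to the surface. In place of $I_V$ we use

$$I=\sum_z\max\{-V(z),0\}. \tag{5}$$

Consider a box whose $L\times L$ base rests on the solid. Let $Z^+$ and $Z^-$ be its partition functions when the sites adjoining the top and sides are all occupied or all empty. Young's equation reads

$$\gamma\cos\theta=\tau[h]\equiv\lim\frac{1}{\beta L^2}\ln\frac{Z^+}{Z^-}, \tag{6}$$

and wetting means $\tau=\gamma$.

By the Fortuin-Kasteleyn-Ginibre (FKG) inequality [13], $\langle\sigma_i\rangle^+-\langle\sigma_i\rangle^-$ decreases to a limit $\delta_z[h]\ge0$ as the width and height grow in any manner. Differentiation and dominated convergence give

$$\tau[h']-\tau[h]=\int_0^1d\lambda\sum_z(h'_z-h_z)\,\delta_z[h+\lambda(h'-h)]. \tag{7}$$

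Let $e_k$ be the unit field on layer $k$. The neutral wall, $h=Je_1$, has $Z^+=Z^-$, so this calculation also shows that the limit (6) exists. Fröhlich and Pfister [11] proved that

$$\tau[0]=-\gamma,\qquad \tau[2Je_1]=\gamma. \tag{8}$$

The ratio $Z^+/Z^-$ increases with every field. Emptying the first $k$ layers therefore lowers $\tau$, and filling them raises it. Either operation gives a translated copy of the problem, with $2Je_1$ added in the second case. Letting $k\to\infty$ shows that $|\tau|\le\gamma$. Emptying the layers below $k$ shows that

$$\tau[h]=\gamma\quad\text{if } h_k\ge2J\text{ and }h_z\ge0\text{ for all }z>k. \tag{9}$$

We also use the Edwards-Sokal coupling [14], in which each bond between equal spins is open with probability $p=1-e^{-2\beta J}$. Let $B_s$ be a cube of half-width $s$. Let $\Phi_s^\zeta$ be the zero-field random-cluster measure on its bonds with boundary wiring $\zeta$, where $\zeta=0$ is free and $\zeta=1$ is fully wired. The letter $c$ denotes positive constants independent of the size of the system.

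Four published results enter the proofs. Bodineau's theorems [15] make (B) and (C) valid for all $T<T_c$.

**(A)** *Ding, Song and Sun* [16]. For a finite Ising ferromagnet, any field $g$, any field $g'\ge0$ and any site $o$,
$$\langle\sigma_o\rangle_{g+g'}-\langle\sigma_o\rangle_{g-g'}\le\langle\sigma_o\rangle_{g'}-\langle\sigma_o\rangle_{-g'}.$$

**(B)** *Cerf and Pisztora* [17]. In a cube of side $Mn$ with minus boundary and zero field, the magnetization profile obeys a large deviation principle of order $n^2$. The profile equal to $m$ on a set $E$ and $-m$ elsewhere costs the surface free energy of $E$, and all other profiles have infinite cost. By Varadhan's lemma, for continuous $\varphi$ on $[0,M]^3$,

$$\limsup_{n\to\infty}\frac1{\beta n^2}\ln\Big\langle e^{(\beta/n)\sum_i\varphi(i/n)(\sigma_i+m)}\Big\rangle\le\sup_E\Big[2m\int_E\varphi-\int_{\partial E}\gamma(\nu)\Big]. \tag{10}$$

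Here $\gamma(\nu)$ is the tension for unit normal $\nu$. Its convexity and the lattice symmetry give $\gamma(\nu)\ge\gamma|\nu_z|$.

**(C)** *Pisztora* [18]. Call a translate of $B_R$ *good* if it contains a cluster that touches all six faces and includes every open path in it of diameter at least $R/2$. Then $\Phi^\zeta_{2R}(B_R\text{ is good})\ge1-e^{-cR}$ for large $R$ and all $\zeta$. We use overlapping *blocks* $Ry+B_R$, $y\in\mathbb Z^3$. The crossing cluster of a good block contains a path of diameter $R$ in each of its six neighbors.

**(D)** *Duminil-Copin, Goswami and Raoufi* [19]. For $s$ divisible by 4, the probabilities under $\Phi^1_s$ and $\Phi^0_s$ that a given bond of $B_{s/4}$ is open differ by at most $\exp[-c(\ln s)^{1+c}]$.

### Nonwetting substrates

Define $m_z=\delta_z[Je_1]/2$. This is the liquid-vapor density difference in layer $z$ beside a neutral wall, and it does not depend on $V$.

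**Theorem 1.** *For every $T<T_c$ and every summable $V$,*

$$\gamma(1+\cos\theta)\le\sum_zm_z\max\{-V(z),0\}\le(\rho_l-\rho_v)I. \tag{11}$$

*The last inequality is strict if $I>0$. Wetting therefore requires $(\rho_l-\rho_v)I>2\gamma$.*

*Proof.* Apply (A) in a box, with $g=h-Je_1$ and with $g'$ the field exerted by plus spins on the top and sides. In the limit this gives

$$\delta_z[h]\le2m_z\quad\text{for every }h. \tag{12}$$

Replacing $h$ by its positive part can only raise $\tau$. Integrating from $h=0$ with Eqs. (7), (8) and (12) gives the first inequality.

The bulk random-cluster measure dominates that of the half-space with a free wall. Hence $m_z$ is at most the bulk probability that a site of layer $z$ is joined to infinity within the half-space, while $m$ is the probability that it is joined to infinity at all. The latter is strictly larger, because changing finitely many bonds can force the connection to pass below $z=1$. Thus $m_z<m$. ∎

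### A finite-box test for wetting

To prove that $\theta$ is exactly zero we need a second tool. It combines a boundary coupling of the Dobrushin-Shlosman type [20] with a comparison of derivatives in the manner of Aizenman and Grimmett [21].

Let $F$ be the box of base $L\times L$, $L\ge4$, occupying layers $1,\dots,n-1$. For a site $o\in F$ put
$$\Delta[h]=\langle\sigma_o\rangle^+_F-\langle\sigma_o\rangle^-_F .$$
As before, the signs refer to the top and sides.

**Lemma 1.** *Suppose that $h\ge0$, and that $h_z\ge\kappa>0$ for $z\le n$. If $JL^2\Delta[h']\le\kappa$ for every field $h'$ with $h'_z\ge h_z-\kappa$ on $F$, then $\tau[h]=\gamma$.*

*Proof.* Let $o$ lie in layer $k$. Couple the plus and minus half-space states monotonically. They disagree at a site of layer $z$ with probability $\delta_z/2$. Condition on the spins adjoining $F$. The two conditional means of $\sigma_o$ are equal if these spins all agree, and otherwise differ by at most $\Delta$. Each layer $z\le n$ contains at most $L^2$ adjoining sites, so

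$$2J\delta_k\le JL^2\Delta\sum_{z\le n}\delta_z\le\kappa\sum_{z\le n}\delta_z. \tag{13}$$

This holds along the whole segment from $h$ to $\tilde h=h-\kappa\sum_{z\le n}e_z+2Je_k$. Equation (7) gives $\tau[h]\ge\tau[\tilde h]$, and $\tau[\tilde h]=\gamma$ by Eq. (9). ∎

### Low temperature

As $T\to0$ we have $m\to1$ and $2\gamma\to\epsilon_{gg}$. The bound of Theorem 1 then becomes the threshold, whatever the range of the potential.

**Theorem 2.** *Let $V(z)\ge0$ for $z\le z_0$ and $V(z)<0$ for all $z>z_0$, where $z_0\ge0$. At all sufficiently low temperatures the surface is wet if $I>\epsilon_{gg}$ and is not wet if $I<\epsilon_{gg}$.*

*Proof.* The second assertion follows from Theorem 1. For the first, empty the layers $z\le z_0$ and relabel, so that $h>0$ and $\sum h_z>2J$. Choose $n$, and then $0<\kappa\le\min_{z\le n}h_z$, so that $\sum_{z<n}(h_z-\kappa)>2J$.

Place $F$ in the field $h-\kappa$ with minus boundary. Filling the empty box changes the energy by
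$$L^2\Big[4J-2\sum_{z<n}(h_z-\kappa)\Big]+8JL(n-1),$$
which is negative for large $L$. Fix such an $L$. The empty configuration is then not a ground state.

Since $H(\sigma\wedge\sigma')+H(\sigma\vee\sigma')\le H(\sigma)+H(\sigma')$, the intersection of all ground states is itself a ground state. Some site $o$ is therefore occupied in all of them, and $\langle\sigma_o\rangle_F^-\to1$ as $T\to0$. By FKG the convergence is uniform over larger fields. Lemma 1 applies. ∎

### Wide wells

Now fix the temperature and let the range $x$ grow, with

$$V(z)=D\,u(z/x). \tag{14}$$

We assume that $u$ is continuous and negative on an interval $(t_0,t_1)$, where $0\le t_0<t_1\le\infty$. It is nonnegative for $t\le t_0$, zero for $t\ge t_1$, and bounded in magnitude by a multiple of $(1+t)^{-2}$ for $t>t_0$. Square wells and the 3-9 potential are included. As $x\to\infty$,

$$I/(Dx)\to a\equiv\int_{t_0}^{t_1}|u(t)|\,dt. \tag{15}$$

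**Theorem 3.** *Fix $T<T_c$, the shape $u$, and $\eta>0$. There is an $x_0$ such that, for all $x\ge x_0$ and $D>0$, the surface is wet whenever $(\rho_l-\rho_v)I\ge2\gamma(1+\eta)$. Moreover, for all such $x$ and $D$,*

$$0\le\min\Big\{1,\,-1+\frac{(\rho_l-\rho_v)I}{\gamma}\Big\}-\cos\theta\le2\eta. \tag{16}$$

The proof needs the fact that vapor cannot send filaments into a region that is mostly liquid. The next lemma is a lattice analogue of De Giorgi's density estimate for minimal surfaces. It uses the minimal-section idea from the theory of the Wulff shape [22].

**Lemma 2.** *There are $\varepsilon,c>0$ with the following property. Let $\ell$ be a large power of two, and give $B_\ell$ zero field and arbitrary boundary spins. Let $\bar\sigma$ be its average spin, and let $\mathcal C$ be the set of its sites joined by open bonds to a minus boundary spin. Then*

$$P\big(\bar\sigma\ge m-\varepsilon\ \text{ and }\ \mathcal C\cap B_{\ell/4}\ne\emptyset\big)\le e^{-c\ell^{2/3}}. \tag{17}$$

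*Proof.* The law of the bonds is the wired measure, conditioned on the decreasing event that no plus boundary spin is joined to a minus one. Put $v(s)=|\mathcal C\cap B_s|$.

*(a) The volume of $\mathcal C$.* Fix any $\varepsilon>0$ and tile $B_\ell$ with cubes of a fixed large side. Let $N$ count the sites that are joined to the boundary of their own tile or are left over by the tiling.

The bonds inside the tiles are dominated by independent wired measures. Under such a measure, the mean fraction of sites joined to the boundary tends to $m$ as the tile grows. Hoeffding's inequality thus gives $N\le(m+\varepsilon)|B_\ell|$, except with probability $e^{-c\ell^3}$.

The other sites lie in clusters of bounded size with independent fair signs. Their spins sum to at most $\varepsilon|B_\ell|$, with a similar exceptional probability. Since $\mathcal C$ is counted in $N$ and has spin $-1$,

$$\bar\sigma\ge m-\varepsilon\quad\Longrightarrow\quad v(\ell)\le\tfrac32\varepsilon|B_\ell|, \tag{18}$$

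except with probability $e^{-c\ell^3}$.

*(b) An estimate without the conditioning.* We claim that there are $\alpha_1,c_1>0$ such that, for $\ell/2\le s\le\ell$, $d\ge\ell^{1/3}$, $0<v\le\alpha_1\ell^3$ and every $\zeta$,

$$\Phi^\zeta_s\big(\exists\,U:\ |U|\le\alpha_1\ell^3,\ |U\cap B_{s-d}|\ge v\big)\le3e^{-c_1v^{2/3}}. \tag{19}$$

Here $U$ ranges over unions of clusters of $B_s$ that touch its boundary.

Let $\mathbb B$ be the cube of indices $y$ with $Ry+B_{2R}\subset B_s$. Fix $R$ so large that, by (C) and Ref. [23], the good blocks dominate independent percolation with a small density $q$ of bad sites. By Deuschel and Pisztora [24], there is then a connected set $\mathcal G$ of good blocks filling more than three quarters of $\mathbb B$, except with probability $e^{-c\ell^2}$.

Given $U$, let $X\subset\mathbb B$ consist of the blocks containing an open path of $U$ of diameter at least $R/2$. By (C), a good block in $X$ has all its neighbors in $X$. If $X$ met $\mathcal G$, it would therefore contain $\mathcal G$. Since $|X|\le27|U|$, this is impossible for small $\alpha_1$.

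Assign each site to the nearest block center, and let $X_1,X_2,\dots$ be the components of $X$ that receive a site of $U\cap B_{s-d}$. Each such site is joined to the boundary of $B_s$. Consequently
$$|X_j|\ge d/(2R),\qquad\sum_j|X_j|\ge v/R^3 .$$

Let $Y_j$ consist of the blocks of $X_j$ adjacent to the component of $\mathbb B\setminus X_j$ that contains $\mathcal G$. These blocks are bad. They form a connected set when diagonal neighbors are allowed [24,25]. The isoperimetric inequality in a cube gives $|Y_j|\ge c|X_j|^{2/3}$. Thus the $Y_j$ are disjoint, each has more than $\ln|\mathbb B|$ elements for large $\ell$, and their total size $S$ is at least $c(v/R^3)^{2/3}$.

There are at most $2^S$ ways to choose their sizes, $e^S$ ways to choose their positions, and $K_0^S$ ways to choose their shapes, where $K_0$ is an absolute constant. Each choice is entirely bad with probability at most $q^S$. Taking $2eK_0q\le1/2$ and summing over $S$ proves Eq. (19).

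*(c) Iteration.* Condition on all bonds not contained in $B_s$. Let $b(s)$ be the number of sites of $B_s$ that these bonds join to a minus boundary spin. Then $b(s)\le v(s)-v(s-1)$.

Closing the bonds of $B_s$ at these sites guarantees that the plus and minus boundaries stay disconnected. This has probability at least $(1-p)^{6b(s)}$. Hence the conditional law inside $B_s$ is bounded by $e^{12\beta Jb(s)}\Phi^\zeta_s$ for some $\zeta$.

Set $d_j=2^{-j}\ell/8$, $s_0=\ell$ and $s_{j+1}=s_j-2d_j$, so that $s_j\ge\ell/2$. Suppose that $v(s_j)\le\alpha d_j^3$, where $\alpha\le\alpha_1$ and $d_j^3>\ell$. Some $s$ in $(s_j-d_j,s_j]$ then has $b(s)\le\alpha d_j^2$.

If also $v(s_{j+1})>\alpha d_{j+1}^3$, the event in Eq. (19) occurs with $U=\mathcal C\cap B_s$, $d=d_j$ and $v=\alpha d_j^3/8$. Summing over $s$, the probability of this failure is at most

$$3d_j\exp\big[(12\beta J\alpha-c_1\alpha^{2/3}/4)\,d_j^2\big]. \tag{20}$$

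Fix $\alpha<1/4$ so small that the exponent is negative. Then fix $\varepsilon$ so small that Eq. (18) gives $v(s_0)\le\alpha d_0^3$.

Iterate until $d_j^3\le\ell$. The failure probabilities sum to at most $e^{-c\ell^{2/3}}$, and at the end $v(s_j)<\ell/4$. This leaves too few sites for a path from the boundary of $B_{s_j}$ to $B_{\ell/4}$. ∎

*Proof of Theorem 3.* Suppose that $mI\ge2\gamma(1+\eta)$. Choose a compact interval $[t',t'']\subset(t_0,t_1)$ carrying more than the fraction $1/(1+\eta)$ of the integral $a$. Empty the layers $z\le t'x$ and remove the field above $t''x$. Both operations lower $\tau$.

Let $n$ be the number of remaining layers that carry a field. For large $x$, that field is at least

$$g_z=f(z/n)/n,\qquad1\le z\le n, \tag{21}$$

where $f$ is a fixed positive continuous function on $[0,1]$ with $G\equiv\int_0^1 f>\gamma/m$. It suffices to show that $g$ is wet for large $n$.

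Choose $\lambda_c=\gamma/(mG)<\lambda_1<\lambda_2<1$, and put $f_0=(\lambda_2-\lambda_1)\min f$. Take the box $F$ with $L=Mn$, where the integer $M$ is fixed below. A quantity is called *negligible* if it vanishes faster than every power of $1/n$.

*Step 1: a film forms in $F$ with minus boundary.* Consider the convex function

$$\psi(\lambda)=\frac1{\beta L^2}\ln\frac{Z_F^-[\lambda g]}{Z_F^-[0]}. \tag{22}$$

By FKG, enlarging $F$ to a cube of side $L$ can only increase this ratio. Apply Eq. (10) with $\varphi=\lambda_cf$, extended by zero. The discontinuity is harmless, since $\varphi$ can be approximated in $L^1$ and $|\sigma_i|=1$.

If $E$ has horizontal projection of area $A$, its bulk term is at most $2m\lambda_cGA=2\gamma A$. Its surface term is at least $\gamma\int_{\partial E}|\nu_z|\ge2\gamma A$. The supremum therefore vanishes, and

$$\psi(\lambda_c)\le-\gamma+o(1). \tag{23}$$

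For a lower bound at $\lambda_1$, start with plus spins on all six faces. In zero field this gives the same partition function as the minus boundary, and it gives $\langle\sigma_i\rangle\ge m$. By Jensen's inequality, turning on the field raises $\ln Z$ by at least $\beta L^2[\lambda_1mG-o(1)]$.

Now reverse the base. This multiplies $Z$ by the mean of the decreasing function $\exp(-2\beta J\sum\sigma_i)$, the sum running over the adjacent layer. That mean can only fall if all spins farther than $\sqrt n$ from the base are frozen to plus. In the remaining layers the field changes its logarithm by $o(L^2)$. By Eq. (8), the factor is at least $\exp\{-\beta L^2[\gamma+o(1)]\}$.

The same argument applies to reversing the top. Reversing the sides costs at most $8\beta JLn$. Altogether,

$$\psi(\lambda_1)\ge\lambda_1mG-2\gamma-8J/M-o(1). \tag{24}$$

Convexity and Eqs. (23) and (24) give

$$\frac1{L^2}\sum_{i\in F}g_z\langle\sigma_i\rangle=\psi'(\lambda_1)\ge mG-\frac{8J/M+o(1)}{\lambda_1-\lambda_c}. \tag{25}$$

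Fix $M$ so that the right side exceeds $(m-\varepsilon/4)G$ for large $n$, with $\varepsilon$ from Lemma 2.

Let $\ell$ be the power of two in $[n^{2/5},2n^{2/5})$. Translates of $B_\ell$ tile all but a vanishing fraction of $F$, and $f$ is asymptotically constant on each. One of them therefore has $\langle\bar\sigma\rangle\ge m-\varepsilon/2$ in the field $\lambda_1g$. Let $o$ be its center. From now on all cubes are centered at $o$.

*Step 2: the vapor does not reach $o$.* Add the field $f_0/n$ on $B_\ell$. The total field remains at most $\lambda_2g$. Put $\Gamma=\beta f_0|B_\ell|/n$, which is of order $n^{1/5}$. With averages taken before the addition, Jensen's inequality gives

$$P(\bar\sigma<m-\varepsilon)\le\frac{e^{\Gamma(m-\varepsilon)}}{\langle e^{\Gamma\bar\sigma}\rangle}\le e^{-\Gamma\varepsilon/2}. \tag{26}$$

Given the spins outside $B_\ell$, the field changes probabilities inside it by a factor of at most $e^{O(n^{1/5})}$. Lemma 2 absorbs this factor, because $\ell^{2/3}\ge n^{4/15}$.

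Let $\mathcal K$ be the set of sites joined to the minus boundary of $F$. We conclude that $P(\mathcal K\cap B_{\ell/4}\ne\emptyset)$ is negligible. The conditional probability of this event given the spins is a decreasing function of them. By FKG, the same bound holds uniformly for all fields $h'\ge\lambda_2g$.

*Step 3: the boundary influence is negligible.* Fix such an $h'$. Given $\mathcal K$, the other spins form an Ising model with free boundary in a nonnegative field. Griffiths' inequality bounds the mean of $\sigma_o$ below by its value in $B_{\ell/4}$ with free boundary, whenever $\mathcal K$ misses that cube. FKG bounds $\langle\sigma_o\rangle_F^+$ above. Hence

$$\Delta[h']\le\langle\sigma_o\rangle^{+}_{B_{\ell/4}}-\langle\sigma_o\rangle^{\rm free}_{B_{\ell/4}}+2P(\mathcal K\cap B_{\ell/4}\ne\emptyset). \tag{27}$$

The difference on the right is an integral of truncated correlations in nonnegative fields. By the Griffiths-Hurst-Sherman inequality [13], it can only grow when the field is lowered. Lower it to $h''$, equal to zero on $B_{\ell/8}$ and to $f_0/n$ on the rest of $B_{\ell/4}$.

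Take $R=\lceil\ln^2n\rceil$, and let $\mathcal E$ be the event that $o$ is joined to the boundary of $B_R$. Freezing the boundary of $B_{\ell/8}$ to plus gives
$$\langle\sigma_o\rangle^+_{B_{\ell/4}}\le\Phi^1_{\ell/8}(\mathcal E).$$

With free boundary, the law of the bonds is $\Phi^0_{\ell/4}$ reweighted by the increasing function $\prod_K\cosh\beta h''(K)$. Here $h''(K)$ is the total field on the cluster $K$. Given the bonds, $\sigma_o$ has mean $\tanh\beta h''(K_o)$, where $K_o$ is the cluster of $o$. Thus
$$\langle\sigma_o\rangle^{\rm free}_{B_{\ell/4}}\ge\Phi^0_{\ell/4}[\tanh\beta h''(K_o)].$$

By (C), all blocks of size $R$ whose doubles fit in $B_{\ell/4}$ are good, except with negligible probability. On $\mathcal E$ the cluster $K_o$ then meets all of them, so $h''(K_o)\ge cn^{1/5}/\ln^6n$. Up to a negligible error, the last expectation is therefore at least $\Phi^0_{\ell/4}(\mathcal E)\ge\Phi^0_{\ell/8}(\mathcal E)$.

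Finally, a monotone coupling and (D), summed over the $O(R^3)$ bonds that determine $\mathcal E$, show that $\Phi^1_{\ell/8}(\mathcal E)-\Phi^0_{\ell/8}(\mathcal E)$ is negligible. So $\Delta[h']$ is negligible, uniformly in $h'\ge\lambda_2g$.

*Step 4: conclusion.* Take $\kappa=n^{-2}$. For large $n$ we have $g-\kappa\ge\lambda_2g$ on the first $n$ layers, and $JL^2\Delta[h']\le\kappa$. Lemma 1 proves wetting.

The left inequality of Eq. (16) is Theorem 1. For the right one we may assume that $mI<2\gamma(1+\eta)$. Empty the layers $z\le t_0x$, and increase $D$ until the attraction $I'$ satisfies $mI'=2\gamma(1+\eta)$. The resulting surface is wet, as just shown. By Eqs. (7) and (12), the increase raised $\tau$ by at most $m(I'-I)$. The original surface therefore has $\tau\ge-\gamma+mI-2\gamma\eta$. ∎

## III. Interpretation of the results

Theorems 1 and 3 give the CCST balance an exact meaning. At every subcritical temperature,

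$$\inf\{\,I:\ \text{the surface is wet}\,\}=\frac{2\gamma}{\rho_l-\rho_v}. \tag{28}$$

The infimum is never attained. It is approached by widening a well of any of the shapes considered. No roughening transition or other change in the interface affects this conclusion, since $\gamma$ and $\rho_l-\rho_v$ are the true thermodynamic quantities.

To compare with Ref. [5], we use the reduced depth $D^*=D/\epsilon_{gg}$ and the range $x=(C/D)^{1/3}/\sigma_{gg}$, with the lattice spacing as $\sigma_{gg}$. The 3-9 potential has $u(t)=4/(27t^9)-1/t^3$. It changes sign at $t_0=(4/27)^{1/6}$, and $a=3/(8t_0^2)=0.7087$. The threshold value of $w=xD^*$ therefore satisfies

$$\lim_{x\to\infty}w=\frac{16\cdot4^{1/3}}{9}\,\frac{\gamma}{(\rho_l-\rho_v)\sigma_{gg}\epsilon_{gg}}=2.822\,\frac{\gamma}{(\rho_l-\rho_v)\sigma_{gg}\epsilon_{gg}}. \tag{29}$$

The single parameter $w$ thus does govern wetting in this limit, and by Eq. (16) it governs the contact angle as well. The coefficient in Eq. (3), however, is 18% too large. The reason is that a film in a wide well also fills the attractive region between the zero and the minimum of $V$, which Eq. (1) omits.

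Two errors of opposite sign therefore enter the original criterion. The energy balance taken over the whole attractive region always underestimates the strength needed, by Theorem 1. Starting the integral at $z_{min}$ raises the estimate. Partial cancellation of these errors may help to explain the success of Eq. (1). Theorem 1 also implies that a wetting temperature computed from $I$ is a lower bound on the true one.

For the 3-9 form, the triple point data used in Ref. [5] turn Eq. (3) into $w=3.6$. The same data turn Eq. (29) into $w=3.05$. The simulated thresholds, obtained with *ab initio* potentials for $x$ between 0.7 and 1.4, lie above the corresponding CCST line. If Lennard-Jones fluids behave like the lattice gas, the threshold curve must cross that line at larger $x$. This is a conjecture, and simulations with wider wells could test it.

Surface heterogeneity was one of the open issues raised in Ref. [5]. Inequality (A) holds site by site, so the bound $\gamma(1+\cos\theta)\le(\rho_l-\rho_v)I$ survives arbitrary lateral variation of $V$, provided $|V|$ is bounded by a summable function of $z$. Here $I$ is averaged over the base, and upper limits are used if necessary. No lateral patterning can produce wetting with less mean attraction than Eq. (28) requires.

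To summarize, the integrated attraction gives a rigorous bound on the contact angle of the lattice gas, and it gives the exact wetting threshold both at low temperature and for wide wells. We have not estimated $x_0$, nor located the threshold from above at $x\simeq1$ and general $T$. The proofs also rely on particle-hole symmetry and on correlation inequalities that continuum fluids lack, and this difference can matter at surfaces [9]. Whether Eq. (29) holds for the Lennard-Jones fluid is the natural next question.
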